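\documentclass[12pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{On pseudo-Scott sentences for linear orders and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pseudo-Scott sentence} for a computable structure is a computable infinitary sentence that characterizes it among computable structures. Calvert and Knight asked whether a structure of noncomputable Scott rank can have one. Turetsky showed that it can, but his example does not transfer to linear orders or trees. In these classes every satisfiable $\Pi_\alpha$ sentence has a model of Scott rank at most $\alpha+3$. We show that there is a computable linear order of Scott rank $\ck+1$ which is the only computable model of a computable $\Pi_n$ sentence, with $n$ finite. We also show that there are such trees of both noncomputable ranks, $\ck$ and $\ck+1$. These structures have arithmetical index sets, and they show that the theorems bounding Scott spectral gaps have no effective version.
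\end{abstract}

\section{Introduction}

Let $\mc A$ be a countable structure. By a theorem of Scott \cite{Scott}, some sentence of $\mc L_{\omega_1\omega}$ has the copies of $\mc A$ as its only countable models. Such a sentence is a \emph{Scott sentence} for $\mc A$. Following Montalb\'an \cite{Mon}, the \emph{Scott rank} of $\mc A$ is the least $\alpha$ for which there is a $\Pi_{\alpha+1}$ Scott sentence. For computable structures there are three possibilities, which can be recognized from the automorphism orbits.

\begin{theorem}[Nadel, Soskov; see \cite{Nadel,Soskov,CK}]\label{thm:ranks}
Let $\mc A$ be a computable structure.
\begin{enumerate}
\item The Scott rank of $\mc A$ is at most $\ck+1$.
\item The rank is computable if and only if $\mc A$ has a computable Scott sentence, if and only if the relation of being in the same orbit is hyperarithmetic.
\item The rank is $\ck+1$ if and only if the orbit of some tuple is not hyperarithmetic.
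\end{enumerate}
\end{theorem}

There are two ways to make the notion of a Scott sentence effective. The first is to require the sentence to be computable. Its cost is now understood. A computable structure with a $\Pi_\alpha$ Scott sentence, $\alpha$ computable, has a computable $\Pi_{2\alpha}$ one. Alvir, Csima, and Harrison-Trainor \cite{ACH} showed that this is sharp for $\alpha=2$, and Harrison-Trainor \cite{HTunf} did so for all finite $\alpha\geq 2$; see \cite{AGZ} for infinite ordinals.

The second is to test the sentence only against computable structures. A \emph{pseudo-Scott sentence} for a computable structure $\mc A$ is a computable infinitary sentence $\varphi$ such that, for computable $\mc B$,
\[ \mc B\models\varphi \iff \mc B\cong\mc A. \]
This is all that is needed to bound the complexity of the index set of $\mc A$. A pseudo-Scott sentence can be simpler than every computable Scott sentence \cite{Ho,Quinn,ACH}, and one would like to know how much simpler. A structure with no pseudo-Scott sentence is called \emph{computably approximable}. Calvert and Knight \cite{CK} asked whether every computable structure of noncomputable Scott rank is computably approximable (see also \cite{GK} and Section 4.3 of \cite{HTsurvey}). The Harrison order is, and so are the trees and linear orders of rank $\ck$ built in \cite{CKM,CGK}. Harrison-Trainor \cite{HTspectra} found a computable $\Pi_2$ sentence with a computable model, all of whose models have noncomputable rank. Turetsky \cite{Tur} then answered the question negatively, by constructing a computably categorical structure of noncomputable rank.

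These examples can be moved into any class which is universal for computable structure theory, but not into linear orders or trees. There is no Borel reduction from graphs to either class whose image has Borel closure under isomorphism \cite{Gao}. In fact Harrison-Trainor's phenomenon cannot occur in them. Gonzalez and Harrison-Trainor \cite{GHT} proved that every satisfiable $\Pi_\alpha$ sentence of linear orders has a model of Scott rank at most $\alpha+3$, and Harrison-Trainor and Kim \cite{HTK} obtained the bound $\alpha+2$ for trees. So a linear order or tree of noncomputable rank is always approximated by models of low rank. It is natural to expect that some approximations can be taken to be computable. To our knowledge this was open for both classes. We show that it fails, already at a finite level.

\begin{theorem}\label{thm:lo}
There is a computable linear order of Scott rank $\ck+1$ with a computable $\Pi_n$ pseudo-Scott sentence for some finite $n$.
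\end{theorem}

In the second part of the paper we use the same method at every node of a tree at once, and reach both noncomputable ranks. Our trees are rooted, in the language of the parent relation.

\begin{theorem}\label{thm:tree}
There are computable trees of Scott rank $\ck$ and of Scott rank $\ck+1$ with computable $\Pi_n$ pseudo-Scott sentences for some finite $n$.
\end{theorem}

The sentences say nothing about the complicated parts of these structures. They list certain simple parts, in which every element carries a name. We choose this list so that any effective presentation which contains the simple parts must also contain the complicated ones. Labels which single out an element for a while, and are later given to every element, are a familiar device from work on computable categoricity \cite{DKLLMT,Tur}. Our starting point was the way \cite{ACH} uses labels to produce a new element in the limit. Here, however, we never compute an isomorphism with the opposing structure, and no requirement is ever injured.

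Section \ref{sec:cor} contains several consequences, including the following.

\begin{corollary}\label{cor:intro}
For every computable ordinal $\gamma$ there is a computable linear order of Scott rank $\ck+1$ which is, up to isomorphism, the only $\Delta^0_\gamma$ model of some computable infinitary sentence.
\end{corollary}

One case of the problem remains unsolved, and we have made no attempt to minimize $n$.

\begin{question}\label{q:ck}
Is there a computable linear order of Scott rank $\ck$ with a pseudo-Scott sentence?
\end{question}

\begin{question}
What is the least $n$ for which Theorem \ref{thm:lo} holds?
\end{question}

\section{A simplifying remark}

We will not build linear orders and trees directly. We will instead put labels on a fixed computable structure, working relative to an oracle $X$.

There is one label called the \emph{flag}, and there are labels $\la r,j,u\ra$, for $r,j,u\in\omega$, called \emph{marks}. A mark with first coordinate $r$ is an \emph{$r$-mark}. A \emph{labeling} of a computable structure $\mc S$ assigns a set of labels to each element. It is \emph{$X$-c.e.} if the set of pairs consisting of an element and one of its labels is $X$-c.e. A \emph{pattern} is a subset of $\mc S$, and the pattern of a labeling is its set of flagged elements. Two labelings, or two patterns, are isomorphic if an automorphism of $\mc S$ carries one to the other.

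We say that a sentence has \emph{finite level} if it is equivalent to a computable $\Pi_n$ sentence for some finite $n$. In forming such sentences we may take conjunctions and disjunctions of formulas of bounded level over arithmetical sets of indices (see Chapter 7 of \cite{AK}).

We will label two kinds of structure. The first is $\Q^2$, with the lexicographic order and the equivalence relation of having the same first coordinate. The sets $\{q\}\times\Q$ are its \emph{components}. We use the following case of the Ash--Knight theorem on pairs of structures \cite{AKpairs}, \cite[Chapter 18]{AK}. If $\delta\geq1$ is a computable ordinal and $S$ is $\Sigma^0_{2\delta+1}$, there is a uniformly computable sequence of linear orders whose $n$th term has type $\omega^\delta\cdot2$ if $n\in S$ and type $\omega^\delta$ otherwise.

\begin{lemma}\label{lem:codelo}
Let $X=\emptyset^{(4)}$. To each labeling $\lambda$ of $\Q^2$ we can assign a linear order $L(\lambda)$ so that:
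\begin{enumerate}
\item $L(\lambda)\cong L(\mu)$ if and only if $\lambda\cong\mu$.
\item $L(\lambda)$ has a computable copy if and only if $\lambda$ is isomorphic to an $X$-c.e.\ labeling.
\item For each sentence $\psi$ of finite level about labelings, there is a sentence $\psi^*$ of finite level whose countable models are the copies of the $L(\lambda)$ with $\lambda\models\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the labels as $\ell_0,\ell_1,\ldots$, and let $\eta$ be the order type of $\Q$. Put
\[ L(\lambda)=\sum_{q\in\Q}\Big(4+\eta+\sum_{p\in\Q}\Big(3+\eta+\sum_{n\in\omega}\big(2+\eta+P_{q,p,n}\big)\Big)\Big), \]
where $P_{q,p,n}$ is $\omega^2\cdot2$ if $(q,p)$ has the label $\ell_n$, and is $\omega^2$ otherwise.

In any linear order, call $x$ an \emph{$m$-marker}, for $m\in\{2,3,4\}$, if it is the first element of a maximal block of size $m$. Its \emph{$m$-segment} is the set of $y\geq x$ such that $(x,y]$ contains no $m'$-marker with $m'\geq m$. In $L(\lambda)$ the markers are exactly the first elements of the displayed copies of $2$, $3$, and $4$. The $4$-, $3$-, and $2$-segments are the summands of the three sums. This gives (1).

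An order is isomorphic to some $L(\lambda)$ exactly when the following hold.
\begin{itemize}
\item It is the union of its $4$-segments, and these are ordered in type $\eta$.
\item Each $4$-segment is $4+\eta$ followed by a union of $3$-segments ordered in type $\eta$.
\item Each $3$-segment is $3+\eta$ followed by a union of $2$-segments ordered in type $\omega$.
\item Each $2$-segment has type $2+\eta+\omega^2$ or $2+\eta+\omega^2\cdot2$.
\end{itemize}
These conditions have finite level. To get $\psi^*$, add to them the translation of $\psi$ in which quantifiers range over $3$-markers. This gives (3).

If $\lambda$ is $X$-c.e., that is, $\Sigma^0_5$, then the $P_{q,p,n}$ have uniformly computable copies by the Ash--Knight theorem. Their sum as displayed is a computable copy of $L(\lambda)$, in which we can compute the $3$-marker standing for each $(q,p)$.

Conversely, take a computable copy of $L(\lambda)$. The markers are computable from $\emptyset''$ and the segments from $\emptyset'''$. So $X$ computes an isomorphism between $\Q^2$ and the set of $3$-markers, ordered and partitioned by the $4$-segments. Given a $3$-marker and $n$, it can also find the endpoints of the corresponding interval $P_{q,p,n}$. That interval has type $\omega^2\cdot2$ if and only if it contains a limit of limit points other than its first element. This is a $\Sigma^0_5$ condition, so the labeling is $X$-c.e.
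\end{proof}

For the second kind of structure, fix a computable tree $U\subseteq\omega^{<\omega}$. We call its elements \emph{sorts}. For a sort $\sigma$, let $\Theta_\sigma$ be the tree of sequences $\la(i_1,m_1),\ldots,(i_k,m_k)\ra$ of pairs of numbers such that $\sigma^\frown\la i_1,\ldots,i_k\ra\in U$. This last string is the sort of the node. We equip $\Theta_\sigma$ with the parent relation and a predicate for each sort. Thus a node of sort $\tau$ has infinitely many children of each sort $\tau i\in U$, and the subtree at that node is canonically $\Theta_\tau$. Write $\Theta=\Theta_\varnothing$.

\begin{lemma}\label{lem:codetree}
Let $X=\emptyset'$. To each labeling $\lambda$ of $\Theta$ we can assign a tree $T(\lambda)$ so that the three conclusions of Lemma \ref{lem:codelo} hold for $T(\lambda)$.
\end{lemma}

\begin{proof}
Treat the sorts as further labels, and list all labels as $\ell_0,\ell_1,\ldots$. Let $P_0$ be a root with infinitely many children, each having one child, which is a leaf. Let $P_1$ be $P_0$ with infinitely many leaves added as children of the root. Start with the tree $\Theta$, whose nodes we call \emph{structural}. To each structural node $v$ and for each $n$, attach a chain of $n+1$ nodes. Give the last node of the chain one child, which is the root of a copy of $P_1$ if $v$ has the label $\ell_n$ and of $P_0$ otherwise. This is $T(\lambda)$.

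A child of a structural node is structural if and only if it has at least two children. So the structural nodes, the chains, and the labels are all definable at a finite level, and so is the class of trees of this form. This gives (1) and (3).

In a computable copy, $\emptyset'$ can find the structural nodes and the chains. The root of $P_b$ has a leaf as a child exactly when $b=1$, so the labels are $\Sigma^0_2$, that is, $X$-c.e. Each structural node has exactly one sort, so $X$ computes the sorts, and hence an isomorphism of the structural part with $\Theta$.

Conversely, suppose that we are given a statement $\exists x\forall y\,B(x,y)$ with $B$ computable. Begin with $P_0$. For each $x$, add infinitely many children of the root, and give each of them one child if we find $y$ with $\neg B(x,y)$. The result is $P_1$ if the statement is true and $P_0$ if not. So if $\lambda$ is $X$-c.e., then $T(\lambda)$ has a computable copy whose structural part is $\Theta$ itself.
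\end{proof}

It is therefore enough to find a sentence $\psi$ of finite level which has exactly one $X$-c.e.\ model $\lambda$ up to isomorphism. Then $\psi^*$ is a pseudo-Scott sentence for $L(\lambda)$ or $T(\lambda)$.

\section{A linear order of Scott rank $\ck+1$ with a pseudo-Scott sentence}

We begin with the construction on which both theorems rest. Suppose that for each $r\in\omega$, which we call a \emph{requirement}, we are given the following, uniformly in $r$:
\begin{itemize}
\item a computable structure $\mc S_r$, either $(\Q,<)$ or some $\Theta_\sigma$, and an element $o_r\in\mc S_r$;
\item an $X$-c.e.\ pattern $F_r\subseteq\mc S_r$, the \emph{target};
\item a sequence of $X$-c.e.\ labelings of $\mc S_r$, the \emph{candidates}.
\end{itemize}
We identify the elements of $\mc S_r$ with natural numbers. The aim of requirement $r$ is to make the target appear among the candidates.

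We will define numbers $c_r\in\omega\cup\{\infty\}$, and put
\[ R=\{\la r,j,u\ra : j<c_r\}. \]
The marks in $R$ are \emph{released}. In the applications every element carries every released mark, so these marks give no information. Say that $r$ is \emph{stuck} if $c_r<\infty$. For stuck $r$, a labeling $C$ of $\mc S_r$ is \emph{$r$-named} if there is an automorphism $g$ of $\mc S_r$ such that:
\begin{enumerate}
\item[(N1)] $g$ carries the pattern of $C$ to $F_r$;
\item[(N2)] for all $j\geq c_r$, an element $x$ has the mark $\la r,j,u\ra$ if and only if $u=g(x)$;
\item[(N3)] every unreleased mark on $o_r$ is an $r$-mark.
\end{enumerate}

\begin{lemma}\label{lem:key}
The numbers $c_r$ can be chosen so that $R$ is $X$-c.e.\ and, for each $r$:
\begin{enumerate}
\item[(a)] If $r$ is not stuck, then some candidate has pattern isomorphic to $F_r$ and has no unreleased mark on $o_r$.
\item[(b)] If $r$ is stuck, then either no candidate is $r$-named, or some candidate has an unreleased $r$-mark on $o_r$ but is not $r$-named.
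\end{enumerate}
\end{lemma}

\begin{proof}
The idea is to follow one candidate and read off its names a few at a time. We release the marks at one level only after the names we have read have been repeated at the next level. The candidate can then never change them, although in the limit they all disappear.

\medskip
\noindent\textit{Construction.}
\medskip

The strategies for all $r$ run simultaneously, with oracle $X$. Each proceeds in steps $j=0,1,2,\ldots$. At step $0$ the strategy for $r$ searches for a candidate $C$ together with a map $g_0$ as below, and it keeps this $C$ from then on.

\medskip
\noindent\textit{Step $j$.} Search for a finite partial isomorphism $g_j$ of $\mc S_r$, extending $g_{j-1}$ if $j>0$, such that:
\begin{enumerate}
\item The domain of $g_j$ contains $o_r$, and its domain and range contain all elements of $\mc S_r$ which are at most $j$ as natural numbers.
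\item Each $x$ in the domain has the mark $\la r,j+1,g_j(x)\ra$ in $C$.
\item For each $x$ in the domain, if $x$ is flagged by stage $j$ of the enumeration of $C$, then $g_j(x)\in F_r$. If $g_j(x)$ is in $F_r$ by stage $j$ of its enumeration, then $x$ is flagged in $C$.
\item Each mark which is on $o_r$ by stage $j$ of the enumeration of $C$, and is not an $r$-mark, has been released.
\end{enumerate}
When all of this has been confirmed, release the marks $\la r,j,u\ra$ for all $u$, and go on to step $j+1$.

\medskip
\noindent\textit{End construction.}
\medskip

Conditions (1)--(4) are c.e.\ in $X$, given the enumeration of $R$ by the other strategies. So $R$ is $X$-c.e. Let $c_r$ be the number of steps that the strategy for $r$ completes.

Suppose that $c_r=\infty$. By (1), $\bigcup_j g_j$ is an automorphism of $\mc S_r$. By (3), it carries the pattern of $C$ to $F_r$. All $r$-marks are released, and by (4) so are all other marks on $o_r$. This proves (a).

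Now suppose that $c_r=j<\infty$ and that (b) fails. If $j=0$, let $C$ be any $r$-named candidate. If $j>0$, let $C$ be the chosen candidate. By (2) at step $j-1$, it has the unreleased mark $\la r,j,g_{j-1}(o_r)\ra$ on $o_r$, so again $C$ is $r$-named. Let $g$ witness this. If $j>0$, then $g$ extends $g_{j-1}$, by (N2) and by (2) at step $j-1$. By (N1)--(N3), every sufficiently large finite restriction of $g$ satisfies (1)--(4). So step $j$ is completed, a contradiction.
\end{proof}

Let $H$ be a computable Harrison order \cite{Harrison} with domain $\omega$. It has type $\ck\cdot(1+\eta)$, its well-ordered initial segment is not hyperarithmetic, and it has an element whose orbit is not hyperarithmetic (see \cite{CGK}).

\begin{proof}[Proof of Theorem \ref{thm:lo}]
Let $X=\emptyset^{(4)}$. List the $X$-c.e.\ labelings of $\Q^2$ as $(\lambda_a)_{a\in\omega}$ and the $X$-c.e.\ subsets of $\Q$ as $(W_e)_{e\in\omega}$. There is a requirement $r=(a,q_1,q_2,e)$ for all $a$, $e$, and rationals $q_1<q_2$. For this requirement $\mc S_r=\Q$, $o_r=0$, and $F_r=W_e$. Its candidates are the components $\{q\}\times\Q$ of $\lambda_a$ with $q_1<q<q_2$. Apply Lemma \ref{lem:key}.

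For a pattern $F\subseteq\Q$, let $K(F)$ be the labeling of $\Q$ with pattern $F$ in which the set of marks on every element is $R$. We call such labelings \emph{plain}. Let $J_r$ be obtained from $K(F_r)$ by giving each $p\in\Q$ the marks $\la r,j,p\ra$ for all $j$. If $r$ is not stuck, then $J_r=K(F_r)$. If $r$ is stuck, then $J_r$ is $r$-named, each of its elements has unreleased marks, and all of these are $r$-marks.

Let $\psi$ say the following about a labeling of $\Q^2$.
\begin{enumerate}
\item[(L1)] Each component is plain or is isomorphic to $J_r$ for some stuck $r$.
\item[(L2)] For each stuck $r$, the components isomorphic to $J_r$ are dense among the components.
\end{enumerate}
When $r$ is stuck, the only possible isomorphism of a component with $J_r$ sends $x$ to the unique $u$ such that $x$ has the mark $\la r,c_r,u\ra$. So being isomorphic to $J_r$ can be expressed at a fixed finite level. The set $R$, the numbers $c_r$, and the labelings $J_r$ are arithmetical. Hence $\psi$ has finite level.

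Computably partition $\Q$ into dense sets, one for each $r$ and one for each $e$. Label the corresponding components by $J_r$ and by $K(W_e)$. This gives an $X$-c.e.\ labeling $\lambda$ which satisfies $\psi$.

\begin{lemma}
Every $X$-c.e.\ labeling which satisfies $\psi$ is isomorphic to $\lambda$.
\end{lemma}
\begin{proof}
Suppose that $\lambda_a\models\psi$, and consider $r=(a,q_1,q_2,e)$. Assume that $r$ is stuck. By (L2), some candidate is $r$-named. By (L1), every candidate with an unreleased $r$-mark on $0$ is isomorphic to $J_r$, and so is $r$-named. This contradicts Lemma \ref{lem:key}(b).

So $r$ is not stuck. By Lemma \ref{lem:key}(a), some component between $q_1$ and $q_2$ has pattern isomorphic to $W_e$ and no unreleased mark on $0$. By (L1) it is plain, and so it is isomorphic to $K(W_e)$.

Conversely, every plain component of $\lambda_a$ is some $K(W_e)$, because $\lambda_a$ is $X$-c.e. Thus the isomorphism types of the components of $\lambda_a$ are exactly the $K(W_e)$ and the $J_r$ with $r$ stuck, and each type occurs densely. The same is true of $\lambda$. A back-and-forth argument on the components gives $\lambda_a\cong\lambda$.
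\end{proof}

By Lemma \ref{lem:codelo}, $L(\lambda)$ has a computable copy $L$ and a pseudo-Scott sentence $\psi^*$ of finite level. It remains to find the Scott rank.

The order $\eta+\sum_{h\in H}(1+\eta)$ is computably isomorphic to $\Q$. Choose $e$ so that $W_e$ corresponds to the set of first points of the summands $1+\eta$. Fix a component of $\lambda$ labeled by $K(W_e)$. For $h\in H$ we can compute the $3$-marker $x_h\in L$ which stands for the corresponding flagged element of this component.

An automorphism of $H$ taking $h$ to $h'$ extends to the component, and then to an automorphism of $L$ taking $x_h$ to $x_{h'}$. Conversely, an automorphism of $L$ taking $x_h$ to $x_{h'}$ preserves this component and its flagged elements. It therefore induces an automorphism of $H$ taking $h$ to $h'$. So the orbit of $h$ is many-one reducible to the orbit of $x_h$. Hence $L$ has an orbit which is not hyperarithmetic, and its Scott rank is $\ck+1$.
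\end{proof}

\section{Trees of both noncomputable ranks with pseudo-Scott sentences}

The order of the last section has rank $\ck+1$ because it contains every effective pattern. To reach rank $\ck$ we must restrict the patterns, and the restriction has to be enforced at a finite level. We do this by applying Lemma \ref{lem:key} at every node of a tree. A node will be forced to have children of all possible kinds, with at most one exception in each sort. There will be an exception exactly when the sort is well-founded.

Throughout this section $X=\emptyset'$. A sort is \emph{ill-founded} if it lies on an infinite path through $U$, and \emph{well-founded} otherwise. Until the end of the section, $U$ is any computable tree which has exactly one node of length $1$, that node being ill-founded.

We will often use the following principle. Suppose that $\approx$ is a relation between nodes such that related nodes have the same sort and labels. Suppose also that whenever $x\approx y$, there is a bijection from the children of $x$ to the children of $y$ which relates each child to its image. Then related nodes have isomorphic subtrees, since an isomorphism can be built level by level. We call this \emph{matching}.

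\subsection{The patterns}

A pattern of sort $\sigma$ is a subset of $\Theta_\sigma$. If $w$ is a node, $S_w$ denotes the pattern which $S$ induces on the subtree at $w$. We call $S_w$ the pattern of $w$. List the $X$-c.e.\ patterns of sort $\sigma$ as $(W^\sigma_e)_{e\in\omega}$ and the $X$-c.e.\ labelings of $\Theta$ as $(\lambda_a)_{a\in\omega}$.

A requirement is a tuple $r=(\sigma,e,k,a,v,m)$. Here $\sigma\neq\varnothing$ is a sort, called the sort of $r$. The entries $e$, $a$, and $m$ are numbers, and $k$ is either the symbol $*$ or a number with $\sigma k\in U$. Finally, $v$ is a node of $\Theta$ whose sort is the parent of $\sigma$. We define patterns $D_\sigma$, $S^+$, and $F_r$ simultaneously, by describing the root and its children.
\begin{itemize}
\item The root of $D_\sigma$ is not flagged. For each requirement $r$ whose sort is a child of $\sigma$, it has infinitely many children with pattern $F_r$. We call these children \emph{$r$-nodes}. There are no other children.
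\item For a pattern $S$ of sort $\sigma$, the root of $S^+$ is flagged if and only if the root of $S$ is. It has one child with pattern $(S_w)^+$ for each child $w$ of the root of $S$. It also has the same $r$-nodes as children as the root of $D_\sigma$.
\item For $r=(\sigma,e,k,a,v,m)$, start with $(W^\sigma_e)^+$. If $k=*$, obtain $F_r$ by flagging the root. Otherwise, obtain $F_r$ by taking the child that comes from $w=\la(k,0)\ra$ and replacing its pattern by $D_{\sigma k}$.
\end{itemize}
This is not circular. A node is specified by a finite sequence of choices of children, and whether it is flagged is an $X$-c.e.\ property of that sequence. Every node gets infinitely many children of each permitted sort. Numbering these children computably, we regard $D_\sigma$ and $F_r$ as uniformly $X$-c.e.\ subsets of $\Theta_\sigma$. We do this so that the pattern of each $r$-node is literally $F_r$.

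Call a pattern \emph{forced} if it is isomorphic to some $F_r$. Call it \emph{full} if every node, say of sort $\tau$, has infinitely many children with each forced pattern whose sort is a child of $\tau$. Here and below, patterns of children are counted up to isomorphism. The patterns $D_\sigma$, $S^+$, and $F_r$ are full. If $S$ is full and $X$-c.e., then so is each $S_w$.

\begin{lemma}\label{lem:plus}
If $S$ is full, then $S^+\cong S$. A full $X$-c.e.\ pattern of sort $\sigma\neq\varnothing$ is forced if and only if its root is flagged or has a child with pattern $D_{\sigma k}$ for some $k$.
\end{lemma}
\begin{proof}
Relate $S^+$ to every copy of $S$, for $S$ full, and relate any two isomorphic patterns. Consider an isomorphism type $\pi$ of a child sort. If $\pi$ is not forced, pair $(S_w)^+$ with $S_w$ for each child $w$ with $S_w\in\pi$. If $\pi$ is forced, then $S$ has infinitely many children of type $\pi$. Pair them bijectively with the children of $S^+$ which are either $(S_w)^+$ with $S_w\in\pi$ or $r$-nodes with $F_r\in\pi$. By matching, $S^+\cong S$.

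Each $F_r$ has a flagged root or a child with pattern $D_{\sigma k}$. Conversely, let $S=W^\sigma_e$ be full. If its root is flagged, then $S\cong S^+=F_r$ for any $r$ beginning with $(\sigma,e,*)$. If it has a child with pattern $D_{\sigma k}$, we may exchange two children and assume that this child is $\la(k,0)\ra$. The corresponding child of $S^+$ then has pattern isomorphic to $D_{\sigma k}$. So $S\cong S^+\cong F_r$ for any $r$ beginning with $(\sigma,e,k)$.
\end{proof}

\begin{lemma}\label{lem:wf}
Let $\sigma$ be well-founded. Then $D_\sigma$ is not forced, and every full $X$-c.e.\ pattern of sort $\sigma$ is either forced or isomorphic to $D_\sigma$.
\end{lemma}
\begin{proof}
We use induction on $\sigma$. The root of $D_\sigma$ is not flagged and its children have forced patterns. By the induction hypothesis none of these is a $D_{\sigma k}$. So $D_\sigma$ is not forced.

Let $S$ be full, $X$-c.e., and not forced. By Lemma \ref{lem:plus}, its root is not flagged and has no child with a pattern $D_{\sigma k}$. By the induction hypothesis all of its children have forced patterns. By fullness each forced pattern occurs infinitely often. So $S\cong D_\sigma$.
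\end{proof}

Let $S$ be a pattern of ill-founded sort $\sigma$. The \emph{trace} of $S$ records whether the root is flagged and, for each well-founded sort $\sigma k$, how many children of the root have pattern $D_{\sigma k}$.

\begin{lemma}\label{lem:if}
Let $\sigma$ be ill-founded. Two full $X$-c.e.\ patterns of sort $\sigma$ with the same trace are isomorphic. If $\sigma\neq\varnothing$, every such pattern is forced.
\end{lemma}
\begin{proof}
First let $\tau\neq\varnothing$ be ill-founded and let $S=W^\tau_e$ be full. Choose $k$ with $\tau k$ ill-founded, and let $r$ begin with $(\tau,e,k)$. Then $F_r$ differs from $S^+\cong S$ only in one child of ill-founded sort. So $S$ has the same trace as a forced pattern.

Now relate two full $X$-c.e.\ patterns of the same sort if the sort is well-founded and they are isomorphic, or if it is ill-founded and they have the same trace. Let $S$ and $S'$ be related and of ill-founded sort. By Lemma \ref{lem:wf}, a child of well-founded sort has either a forced pattern or a pattern $D_\tau$. Each forced pattern occurs infinitely often in both $S$ and $S'$, and $D_\tau$ occurs equally often in both. The trace of a child of ill-founded sort is the trace of a forced pattern, so it occurs infinitely often in both. By matching, $S\cong S'$. The last claim now follows from the first paragraph.
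\end{proof}

For $\sigma\neq\varnothing$ and $\sigma k\in U$, let $E_{\sigma,k}$ be the pattern $F_r$ where $r$ begins with $(\sigma,e,k)$ and $W^\sigma_e=D_\sigma$. By Lemma \ref{lem:plus}, it is isomorphic to $D_\sigma$ with one extra child of pattern $D_{\sigma k}$. If $\sigma k$ is well-founded, this is its only child with that pattern.

\subsection{The sentence}

For $r=(\sigma,e,k,a,v,m)$, let $\mc S_r=\Theta_\sigma$, let $o_r$ be the root, and let the target be $F_r$. The candidates are the labeled subtrees of $\lambda_a$ at the nodes $v^\frown(i,m')$ with $m'\geq m$, where $i$ is the last entry of $\sigma$. Apply Lemma \ref{lem:key}.

Define a labeling $\lambda$ of $\Theta$ as follows. Its pattern is $D_\varnothing$, and every node has all the marks in $R$. In addition, whenever $w$ is an $r$-node, each node $w^\frown x$ has the marks $\la r,j,x\ra$ for all $j$. This labeling is $X$-c.e. Define the labeling $J_r$ of $\Theta_\sigma$ in the same way from the pattern $F_r$, counting the root as an $r$-node.

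Any other $r'$-node in $J_r$ has a longer sort than the root, so $r'\neq r$. Hence, if $r$ is stuck, $J_r$ is $r$-named and each of its nodes has an unreleased mark.

Call a node of a labeling \emph{plain} if it has no unreleased mark. Let $\psi$ say the following about a labeling of $\Theta$.
\begin{enumerate}
\item[(T1)] Every node has all the marks in $R$. The root is plain and is not flagged.
\item[(T2)] Each child of a plain node either is plain or has subtree isomorphic to $J_r$ for some stuck $r$.
\item[(T3)] If $v$ is plain and $r$ is a stuck requirement whose sort is a child of the sort of $v$, then infinitely many children of $v$ have subtree isomorphic to $J_r$.
\end{enumerate}
As in the last section, an isomorphism with $J_r$ can be read off from the marks $\la r,c_r,u\ra$. So $\psi$ has finite level, and this level does not depend on $U$.

A node of $\lambda$ is plain exactly when its path from the root contains no $r$-node with $r$ stuck. If $w$ is the first such node on a path, and is an $r$-node, then the subtree at $w$ is $J_r$. So $\lambda\models\psi$. In any model of $\psi$, every node which is not plain lies in a subtree isomorphic to some $J_r$ with $r$ stuck. In particular the parent of a plain node is plain.

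\begin{lemma}\label{lem:present}
Suppose that $\lambda_a\models\psi$ and that $v$ is plain in $\lambda_a$. Then no requirement $r=(\sigma,e,k,a,v,m)$ is stuck, and $v$ has infinitely many plain children with each forced pattern of each child sort. Moreover, the pattern of $\lambda_a$ is full.
\end{lemma}
\begin{proof}
Assume that such an $r$ is stuck. By (T3), some candidate is $r$-named. Consider a candidate with an unreleased $r$-mark on its root. By (T2) it is isomorphic to some $J_{r'}$ with $r'$ stuck. The unreleased marks on the root of $J_{r'}$ are $r'$-marks, so $r'=r$ and the candidate is $r$-named. This contradicts Lemma \ref{lem:key}(b).

By Lemma \ref{lem:key}(a), $v$ therefore has a plain child $v^\frown(i,m')$ with $m'\geq m$ and with pattern isomorphic to $F_r$. Since $F_r$ does not depend on $m$, there are infinitely many such children. This gives the fullness condition at plain nodes. The other nodes lie in copies of the $J_r$, whose patterns are full.
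\end{proof}

\begin{lemma}\label{lem:plain}
Let $v$ and $v'$ be plain nodes in $X$-c.e.\ models of $\psi$. If their patterns are isomorphic, then so are their labeled subtrees.
\end{lemma}
\begin{proof}
Relate two plain nodes if their patterns are isomorphic, and relate any two nodes whose labeled subtrees are isomorphic. Related plain nodes $v$ and $v'$ have the same labels. By (T2) and (T3), their children which are not plain consist of infinitely many copies of each $J_r$ with $r$ stuck and of the appropriate sort. By Lemma \ref{lem:present}, each has infinitely many plain children with any given forced pattern. A child whose pattern is not forced is plain, because the pattern of $J_r$ is forced. So for each pattern which is not forced, $v$ and $v'$ have equally many plain children with that pattern. Now apply matching.
\end{proof}

\begin{lemma}\label{lem:unique}
Every $X$-c.e.\ model of $\psi$ is isomorphic to $\lambda$.
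\end{lemma}
\begin{proof}
Its pattern is full, by Lemma \ref{lem:present}. Its root is not flagged, and the sort $\varnothing$ has no well-founded child. So its pattern has the same trace as $D_\varnothing$, and is isomorphic to $D_\varnothing$ by Lemma \ref{lem:if}. Apply Lemma \ref{lem:plain} to the roots.
\end{proof}

Let $T_U$ be the computable copy of $T(\lambda)$ given by Lemma \ref{lem:codetree}. We have shown that $\psi^*$ is a pseudo-Scott sentence for $T_U$.

\subsection{The Scott rank}

Write $x\sim y$ if the subtrees of $T_U$ at $x$ and $y$ are isomorphic. For structural nodes this says that their labeled subtrees in $\lambda$ are isomorphic. In any tree, two tuples closed under taking parents are in the same orbit if and only if they form isomorphic finite trees and corresponding entries are $\sim$-equivalent. In particular, two siblings are in the same orbit if and only if they are $\sim$-equivalent.

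\begin{lemma}\label{lem:detect}
A sort $\tau$ of length at least $2$ is well-founded if and only if some plain node of sort $\tau$ has only finitely many $\sim$-equivalent siblings.
\end{lemma}
\begin{proof}
If $\tau$ is ill-founded, a plain node of sort $\tau$ has a forced pattern, by Lemma \ref{lem:if}. By Lemmas \ref{lem:present} and \ref{lem:plain}, it has infinitely many equivalent siblings.

Suppose that $\tau=\sigma k$ is well-founded. Applying Lemma \ref{lem:present} repeatedly, starting at the root, we find a plain node of sort $\sigma$ with pattern $E_{\sigma,k}$. It has exactly one child with pattern $D_\tau$. That child is plain, because $D_\tau$ is not forced.
\end{proof}

\begin{lemma}\label{lem:thin}
If each ill-founded sort has only finitely many well-founded children, then every orbit of $T_U$ is hyperarithmetic.
\end{lemma}
\begin{proof}
It is enough to show that the $\sim$-class of each node $x$ is hyperarithmetic. If $x$ is not structural, its subtree has finite height and the class is arithmetical. Suppose that $x$ is structural but not plain. Then for some stuck $r$, the nodes of its labeled subtree carry distinct marks $\la r,c_r,u\ra$. There is only one possible isomorphism with any other labeled subtree, so again the class is arithmetical.

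Suppose that $x$ is plain, of sort $\sigma$. By Lemma \ref{lem:plain}, its class consists of the plain nodes of sort $\sigma$ with the same pattern up to isomorphism. If $\sigma$ is well-founded, then $\Theta_\sigma$ is a computable well-founded tree. Isomorphism of its $X$-c.e.\ patterns is then hyperarithmetic, by effective transfinite recursion on the rank of the tree. If $\sigma$ is ill-founded, then by Lemma \ref{lem:if} we need only compare traces. A trace involves only finitely many well-founded sorts, so this too is hyperarithmetic.
\end{proof}

We can now choose $U$. For rank $\ck$ we use a tree of descending sequences which is thinned out, following the idea of Knight and Millar \cite{KM} and Calvert, Knight, and Millar \cite{CKM}.

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Call an element of $H$ \emph{standard} if it is in the well-ordered initial segment. Fix a nonstandard element $h^*$.

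\medskip
\noindent\textit{Rank $\ck+1$.} Let $U$ consist of $\varnothing$ and all finite $<_H$-descending sequences beginning with $h^*$. Put $\sigma=\la h^*\ra$. For $b<_Hh^*$, the sort $\sigma b$ is ill-founded if and only if $b$ is nonstandard.

Fix $a$ and $e$ with $\lambda_a=\lambda$ and $W^\sigma_e=D_\sigma$. Let $r(b)=(\sigma,e,b,a,v,0)$, where $v$ is the root. By Lemma \ref{lem:present}, $r(b)$ is not stuck. So from $b$ we can compute a plain child $x_b$ of the root with pattern $E_{\sigma,b}$, namely the first $r(b)$-node. The trace of $E_{\sigma,b}$ equals that of $D_\sigma$ if and only if $b$ is nonstandard. Fix a nonstandard $b_0<_Hh^*$. By Lemmas \ref{lem:if} and \ref{lem:plain}, $x_b$ is in the orbit of $x_{b_0}$ if and only if $b$ is nonstandard. This orbit is therefore not hyperarithmetic, and $T_U$ has Scott rank $\ck+1$.

\medskip
\noindent\textit{Rank $\ck$.} Say that $b$ is a \emph{record below} $h$ if $b<_Hh$ and no numerically smaller $c$ satisfies $b<_Hc<_Hh$. Let $U$ consist of $\varnothing$ and all finite sequences beginning with $h^*$ in which each later entry is a record below the one before. This tree is computable.

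If $b<_Hh$, then the numerically least $c$ with $b\leq_Hc<_Hh$ is a record below $h$, and numerically $c\leq b$. This has two consequences. First, every $b<_Hh^*$ is the last entry of some sort. Indeed, iterating from $h^*$ gives a descending sequence of elements which are numerically at most $b$, and this sequence can only end at $b$. Second, there is a nonstandard record below each nonstandard element. So a nonempty sort is well-founded if and only if its last entry is standard. It follows that the set of well-founded sorts is not hyperarithmetic. By Lemma \ref{lem:detect}, the orbit relation of $T_U$ is not hyperarithmetic, and so the Scott rank is not computable.

The records below $h$ increase in $H$ as they increase numerically. So if $h$ is nonstandard, only finitely many of them are standard. By Lemma \ref{lem:thin}, each orbit of $T_U$ is hyperarithmetic. By Theorem \ref{thm:ranks}, the Scott rank is $\ck$.
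\end{proof}

\section{Corollaries and other commentary}\label{sec:cor}

\subsection{Index sets and Scott spectral gaps}

The computable models of a computable $\Pi_n$ sentence have a $\Pi^0_n$ set of indices. So our examples are at the opposite extreme from the strongly computably approximable orders and trees of \cite{CKM,CGK}, whose index sets are $\Sigma^1_1$-complete.

\begin{corollary}
There are a computable linear order and a computable tree, each of noncomputable Scott rank, whose index sets are arithmetical.
\end{corollary}

By \cite{GHT}, the sentence in Theorem \ref{thm:lo} has a model of Scott rank at most $n+3$. No such model can be computable. Thus the bound on Scott spectral gaps fails for computable models by as much as possible.

\begin{corollary}
There is a computable $\Pi_n$ sentence of linear orders, with $n$ finite, which has a computable model and has models of finite Scott rank, but whose computable models all have Scott rank $\ck+1$.
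\end{corollary}

\subsection{Trees with computable Scott sentences}

Requiring a Scott sentence to be computable at most doubles its complexity. In contrast, there is no bound on what is saved by passing to a pseudo-Scott sentence, even for trees of computable rank.

\begin{corollary}
There is a finite $n$ such that, for every computable ordinal $\alpha$, some computable tree has a computable $\Pi_n$ pseudo-Scott sentence and has computable Scott rank greater than $\alpha$.
\end{corollary}
\begin{proof}
For a nonempty computable tree $V\subseteq\omega^{<\omega}$, let $U(V)$ consist of the strings $0^k$ and the strings $\la0,1\ra^\frown\tau$ for $\tau\in V$. The trees $T_{U(V)}$ are computable uniformly in $V$, and they have computable $\Pi_n$ pseudo-Scott sentences for a fixed $n$.

If $V$ is well-founded, the ill-founded sorts are just the $0^k$, and the ranks of the other sorts have a computable bound. The proof of Lemma \ref{lem:thin} then shows that the whole relation $\sim$ is hyperarithmetic. So $T_{U(V)}$ has computable Scott rank.

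Suppose that all of these ranks were at most $\alpha$. By Lemma \ref{lem:detect}, $V$ would be well-founded if and only if $T_{U(V)}$ has rank at most $\alpha$ and some plain node of sort $\la0,1\ra$ has only finitely many siblings in its orbit. Having rank at most $\alpha$ is a hyperarithmetic condition on indices, and on structures of rank at most $\alpha$ the orbit relation is uniformly hyperarithmetic. So the well-foundedness of $V$ would be a hyperarithmetic condition, which it is not.
\end{proof}

\subsection{Models of higher degree}

Raising the level at which labels are coded makes the sentence correct on more structures, while the order itself stays computable.

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Choose a computable limit ordinal $\delta$ with $\gamma+\delta=\delta$, and note that $2\delta=\delta$. Let $X$ be a $\Delta^0_{\delta+1}$ set relative to which the c.e.\ sets are exactly the $\Sigma^0_{\delta+1}$ sets. In the definition of $L(\lambda)$, replace $\omega^2$ by $\omega^\delta$. By the Ash--Knight theorem, $L(\lambda)$ still has a computable copy when $\lambda$ is $X$-c.e.

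A computable $\Sigma_{\delta+1}$ sentence is true in $\omega^\delta\cdot2$ and false in $\omega^\delta$, namely the one saying that some element is a nonzero multiple of $\omega^\delta$. In a $\Delta^0_\gamma$ structure, computable $\Sigma_{\delta+1}$ formulas define $\Sigma^0_{\delta+1}$ relations, because $\gamma+\delta=\delta$. So the decoding in Lemma \ref{lem:codelo} turns every $\Delta^0_\gamma$ copy of an order $L(\mu)$ into an $X$-c.e.\ labeling isomorphic to $\mu$.

Now run the proof of Theorem \ref{thm:lo} with this $X$. The conjunctions and disjunctions in $\psi$ range over hyperarithmetic sets, and $\omega^\delta$ and $\omega^\delta\cdot2$ have computable Scott sentences. So $\psi^*$ is equivalent to a computable infinitary sentence. The rest of the proof is unchanged.
\end{proof}

\subsection{The remaining case}

It is tempting to answer Question \ref{q:ck} by ordering the children of each node of $\Theta$ densely. The difficulty is in Lemma \ref{lem:plain}. In an ordered tree, children whose pattern is not forced can accumulate at another child and make its position definable. Whether that child is plain is then an invariant of the labeling, and it is not determined by the pattern. One would have to force the presence of all labelings which arise in this way, and we have not done so.

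\end{document}
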